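# Global Training of a Quantum-State Restricted Boltzmann Machine from Single-Site Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the restricted Boltzmann machine (RBM) with quantum-state visible units, introduced by Zhang, Yu, Cai, and Lin, can be trained to within any additive error $\epsilon$ of its global optimum over product templates. The data are arbitrary unknown states, and no initialization is assumed. Each copy is measured site by site, and the number of copies is polynomial in the system size, the number of templates, and $1/\epsilon$. The classical running time is a fixed polynomial in the system size times a size-independent factor. We also bound the finite-dimensional errors of the Hopfield and Gram objectives, which transfers the guarantee to the original smoothed likelihood. The key ingredient is a procedure that predicts an unlimited number of product-state matrix elements, including their signs, from polynomially many measurements. As a special case, the closest product state to any mixed state can be learned with polynomially many copies, fixed-parameter time, and no entangling gates.

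---

*Introduction.—* The restricted Boltzmann machine descends from associative memories [1] and became a practical feature extractor with contrastive divergence [2]. In many-body physics it has served as a variational wave function [3] and as a model of measurement records [4]. Zhang, Yu, Cai, and Lin [5] recently made the quantum state itself the visible variable and attached a trainable template state to each hidden unit. They derived two training objectives at large Hilbert-space dimension and optimized them numerically.

Their construction leaves training without a guarantee, for three reasons that they identify. The Gram objective depends on relative signs that template fidelities do not reveal. It is nonconvex and nonsmooth. Finally, the initial templates must already have resolvable overlap with the data, a requirement related to barren plateaus [6].

With one template and one datum, training amounts to finding the closest product state. Bakshi *et al.* [7] solved that problem in polynomial time at fixed accuracy. Later work treated qudits and signed objectives [8], obtained a polynomial number of copies and covered matrix product states [9], or obtained fixed-parameter time [10]. These algorithms use entangling operations, and their objectives are linear in the unknown state. Single-qubit measurements are known to suffice for states that are sparse in a product basis [11].

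Here we remove all three obstacles for product templates. The result covers any number of interacting templates and any Lipschitz loss, and it makes no assumption on the data.

*Quantum-state visible RBM.—* We consider $L$ sites of local dimension $q$, so that $d=q^L$. The data $\Psi_1,\dots,\Psi_M$ and the templates $\phi_1,\dots,\phi_P$ are unit vectors, and

$$G_{ij}=\langle\phi_i|\phi_j\rangle,\qquad c^{(\ell)}_j=\langle\phi_j|\Psi_\ell\rangle .$$

For real states, the model of Ref. [5] has energy

$$E(x,\mathbf h)=-\sum_{j=1}^P h_j\,[s_j(x)+b_j],\qquad h_j=\pm1. \tag{1}$$

The linear branch uses $s_j=\sqrt d\,\kappa_j\langle x|\phi_j\rangle$, and the quadratic branch uses $s_j=d\kappa_j^2\langle x|\phi_j\rangle^2$. The visible density $p(x)\propto\sum_{\mathbf h}e^{-E}$ is taken with respect to the uniform probability measure $d\omega$ on the sphere. The likelihood $\tilde p(\Psi)$ is its convolution with a normalized kernel. This kernel is proportional to $e^{\sqrt d\langle\Psi|x\rangle}$ in the linear branch and equals $C_d^{-1}e^{d\langle\Psi|x\rangle^2}$ in the quadratic branch.

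Let $D=\mathrm{diag}(\kappa_j)$ and $J=DGD$. The two effective losses per datum are

$$f_{\rm H}=-\log\frac{Z(\mathbf b+D\mathbf c,J)}{Z(\mathbf b,J)},\qquad Z(\mathbf b,J)=\sum_{\mathbf h}e^{\mathbf b\cdot\mathbf h+\sum_{i<j}J_{ij}h_ih_j}, \tag{2}$$

$$f_{\rm G}=\Phi[\lambda_{\max}(J)]-\Phi\!\left[\lambda_{\max}\begin{pmatrix}J&D\mathbf c\\ \mathbf c^\dagger D&1\end{pmatrix}\right]. \tag{3}$$

Here $\Phi(\lambda)=\lambda-\frac12-\frac12\log 2\lambda$ for $\lambda\ge\frac12$, and $\Phi=0$ otherwise.

*Likelihood at finite dimension.—* The main text of Ref. [5] gives Eqs. (2) and (3) as limits, the latter for $\kappa_j=1$. The function $\Phi$ is the free energy of a rank-one spherical integral [12]. A global guarantee requires errors that are uniform in the templates. Section I of the Supplemental Material (SM) proves, for all real templates, gains, and biases and all $d\ge3$,

$$|\log\tilde p+f_{\rm H}|\le\frac{(1+\|\boldsymbol\kappa\|_1)^4}{4d} \tag{4}$$

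in the linear branch, and

$$\left|\frac1d\log(C_d\tilde p)+f_{\rm G}\right|\le\frac{(P+3)\log[(\|\boldsymbol\kappa\|_2^2+2)d]+2\|\mathbf b\|_1}{d} \tag{5}$$

in the quadratic branch. No spectral gap is needed. For bounded parameters, both errors are exponentially small in $L$.

*Controlled global training.—* From now on, the data and templates are either all real or all complex, and the templates are product states. We minimize

$$\mathcal L=\frac1M\sum_{\ell=1}^M f(G,\mathbf c^{(\ell)},\mathbf w),\qquad \mathbf w\in[-1,1]^{2P}, \tag{6}$$

where $\mathbf w$ collects the rescaled gains and biases. We make two assumptions on $f$, for Hermitian $G$ and $|G_{ij}|,|c_j|\le1$. First, it is $\Lambda$-Lipschitz in each of its three arguments in the maximum-entry norm, with $\Lambda\ge1$. Second, it is unchanged by a global sign or phase of $\mathbf c$.

For gains and biases bounded by $\kappa_0\ge1$, Eqs. (2) and (3) satisfy the first assumption with $\Lambda=O(P^2\kappa_0^2)$. The second holds for $f_{\rm G}$, and for $f_{\rm H}$ at zero bias. With biases, $f_{\rm H}$ depends on the global sign of each datum, which copies cannot reveal. It is covered once that sign is fixed by a known product state $r_\ell$ with $\langle r_\ell|\Psi_\ell\rangle\ge\gamma_0>0$, at an extra cost polynomial in $1/\gamma_0$.

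Our main result is the following. *Let $0<\epsilon,\delta<1/2$ and $\eta=\epsilon^2/(144P\Lambda^2)$. Given copies of arbitrary unknown data states, the algorithm below returns, with probability at least $1-\delta$, product templates and parameters satisfying*

$$\mathcal L\le\min\mathcal L+\epsilon. \tag{7}$$

*Each copy is measured once, in a product basis chosen from the outcomes on earlier copies. The numbers of copies and of arithmetic operations obey*

$$N_{\rm copy}\le\big[\mathrm{poly}(qL/\eta)+M\,\mathrm{poly}(1/\eta)\big]\log(M/\delta), \tag{8}$$

$$N_{\rm op}\le M\,\mathrm{poly}(qL)\,e^{O(\eta^{-3}\log\eta^{-1})}\log(M/\delta). \tag{9}$$

All the polynomials have universal degree. The algorithm has three components.

*(i) Matrix elements from a finite table.—* For a density matrix $\rho$, let $\rho_n$ be its marginal on the first $n$ sites. We call a product state on these sites a *prefix*. A *query* asks for

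$$\langle\phi|\rho_n|\chi\rangle \tag{10}$$

for two prefixes $\phi,\chi$. One query, including its sign, can be answered by single-site measurements at a cost independent of $L$ (Sec. II of the SM). This extends the familiar local measurement of GHZ coherences [13].

Global optimization needs many queries, so we avoid measuring most of them. We store a list of product states and the matrix elements among their prefixes. A new state is expanded over this list one site at a time, and a computable test certifies the expansion. If the test fails, the state joins the list. The condition $\mathrm{tr}\rho=1$ limits the number of failures. As a result, *every* query in an arbitrarily long adaptive sequence is answered to accuracy $\zeta$ using

$$\widetilde O\big(q^4L^{29}\zeta^{-12}\big) \tag{11}$$

copies in total, where the tilde hides logarithms (Sec. III).

Prefix tables come from the learning of automata and hidden Markov models [14,15], and projection was used to control their errors in Ref. [16]. The determinant argument that counts failures is adapted from linear bandits [17]. Unlike the sequence models of Refs. [14–16], $\rho$ need not have low rank across any cut.

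*(ii) Search without initialization.—* We find the best single product state by growing prefixes, as in Ref. [7]. The weight $\langle u|\rho_n|u\rangle$ of a prefix $u$ cannot increase as the prefix grows. We cut the chain whenever the weight has dropped by a fixed amount, which gives a number of blocks independent of $L$.

Inside a block the conditional state is nearly a product state. One step of tensor power iteration [18] is then accurate enough, and its input can be guessed from a net of bounded size (Sec. IV). Spectral truncation and nearly product blocks also appear in Ref. [10], where the blocks are random and are processed by approximate cloning.

*(iii) Joint optimization of the templates.—* We apply this search repeatedly to the residual of the data. This is matching pursuit [19], and related reductions appear in Refs. [9,20]. It produces $K\le1/\eta$ product states $\pi_a$, which we call *landmarks*, such that

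$$\langle\phi|\Psi_\ell\rangle\approx\sum_{a=1}^K\beta_a^{(\ell)}\langle\phi|\pi_a\rangle \tag{12}$$

for every product state $\phi$, with mean squared error at most $3\eta$ over $\ell$ (Sec. V).

The loss now depends only on overlaps among $P+K$ product states. We enumerate their attainable values by dynamic programming with rounding, a standard device in approximation schemes [21]. A local choice of phases and a binary tree of merges keep the degree in $L$ independent of $P$ and $\epsilon$ (Secs. VI and VII).

*Results.—* For the real RBM, Eqs. (4), (5), and (7) show that the output also nearly minimizes the exact finite-$d$ loss, scaled by $1/d$ in the quadratic branch. The extra error is at most twice the largest value of the right side of Eq. (4) or (5) over the allowed parameters. By Eq. (8), the cost per datum is independent of $L$ once the landmarks are known. Because the measurements depend on the loss only through $\eta$, the same record can be reused for other losses.

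Evaluating template overlaps on the whole system cannot give such a guarantee. The argument is the usual one for flat landscapes [22]. Take $M=P=\kappa_1=1$, so that $f_{\rm G}=\Phi(1)-\Phi(1+|c|)$, and let $\Psi$ be a uniformly random computational basis state. Any fixed unit vector has $|c|>\zeta$ with probability at most $1/(\zeta^2d)$. An evaluator of accuracy $\zeta\le1/2$ may return zero in all other cases. After $N$ adaptive evaluations, an optimizer therefore outputs $|c|>1/2$ with probability at most $(N+1)/(\zeta^2d)$. Otherwise its excess loss is at least $\Phi(2)-\Phi(3/2)>1/4$. At inverse-polynomial accuracy it needs exponentially many evaluations, whereas Eqs. (8) and (9) are polynomial in $L$.

Components (i) and (ii) apply to any mixed state $\rho$. Alone, they return a product state whose fidelity with $\rho$ is within $\epsilon$ of the maximum. The table compares this special case with earlier algorithms at constant failure probability.

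| | Copies | Time | Quantum operations |
|---|---|---|---|
| Ref. [7] ($q=2$) | $L^{\mathrm{poly}(1/\epsilon)}$ | $L^{\mathrm{poly}(1/\epsilon)}$ | entangling |
| Ref. [9] | $\mathrm{poly}(qL/\epsilon)$ | $(L/\epsilon)^{O(\epsilon^{-2}+q)}$ | entangling |
| Ref. [10] | $\widetilde O(q^2L^2)\,2^{\widetilde O(\epsilon^{-8})}$ | $\widetilde O(q^2L^3)\,2^{\widetilde O(\epsilon^{-8})}$ | joint on many copies |
| This work | $\mathrm{poly}(qL/\epsilon)$ | $\mathrm{poly}(qL)\,2^{\widetilde O(\epsilon^{-3})}$ | single-site |

For this problem, a running time polynomial in both $L$ and $1/\epsilon$ would imply $\mathsf{NP}\subseteq\mathsf{BQP}$ [7].

The result has two main limitations. The polynomial degrees are large, much larger in $L$ than those of Ref. [10], so the bounds establish tractability and are not practical shot budgets. The guarantee is also additive and restricted to product templates. If all product overlaps of the data are exponentially small, the algorithm returns no landmarks and certifies that every mean template fidelity is at most $3\eta$.

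*Conclusion.—* The quantum-state visible RBM with product templates admits global training from polynomially many single-site measurements. Relative signs are locally measurable, prefix weights replace a favorable initialization, and a bounded set of landmarks reduces the nonconvex optimization to a classical problem with fixed-parameter cost. It remains open whether the same measurements suffice for entangled template families.

*Data availability.—* This work is analytical, and no data were generated.

---

## Supplemental Material

Product states are normalized throughout. We count real arithmetic operations and treat diagonalization and one-variable root finding as exact polynomial-time steps. In the real case all vectors are real, phases are signs, and we keep the real part of each estimate.

### I. Finite-dimensional likelihoods

*Linear branch.* Let $\Omega(v)=\int d\omega\,e^{\sqrt d\langle v|x\rangle}$ and $t=\|v\|^2/2$. The even moments of the sphere give

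$$\Omega(v)=\sum_{k\ge0}\frac{t^k}{k!}\prod_{i=0}^{k-1}(1+2i/d)^{-1}.$$

The product lies between $e^{-k(k-1)/d}$ and $1$. A Poisson variable $k$ of mean $t$ has $\mathbb E\,k(k-1)=t^2$, so Jensen's inequality yields

$$-\|v\|^4/(4d)\le\log\Omega(v)-\|v\|^2/2\le0. \tag{S1}$$

With $v_{\mathbf h}=\sum_jh_j\kappa_j\phi_j$, the exact likelihood is

$$\tilde p(\Psi)=\frac{\sum_{\mathbf h}e^{\mathbf b\cdot\mathbf h}\,\Omega(\Psi+v_{\mathbf h})}{\Omega(\Psi)\sum_{\mathbf h}e^{\mathbf b\cdot\mathbf h}\,\Omega(v_{\mathbf h})}.$$

Replacing each $\Omega(v)$ by $e^{\|v\|^2/2}$ gives $e^{-f_{\rm H}}$. By Eq. (S1), the replacement raises the logarithms of the numerator and of the denominator by amounts in $[0,(1+\|\boldsymbol\kappa\|_1)^4/(4d)]$. This proves Eq. (4).

*Quadratic branch.* Let $I(A)=\int d\omega\,e^{d\langle x|A|x\rangle}$. Suppose $A\ge0$ has rank at most $P+1$ and largest eigenvalue $\lambda$. Put $\beta=\max(\lambda,\frac12)+1/d$. We claim

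$$-\log d\le\log I(A)-d\,\Phi(\lambda)\le1+\tfrac{P+1}{2}\log(\beta d). \tag{S2}$$

For the lower bound, $|x_1|$ has density $C(1-t^2)^{(d-3)/2}$ on $[0,1]$ with $C\ge1$. Hence

$$\Pr(x_1^2\ge u)\ge\int_{\sqrt u}^1t(1-t^2)^{(d-3)/2}dt\ge(1-u)^{d/2}/d .$$

Take the first axis along the leading eigenvector. Then $I(A)\ge e^{d\lambda u}\Pr(x_1^2\ge u)$, and $\Phi(\lambda)=\max_{0\le u<1}[\lambda u+\frac12\log(1-u)]$.

For the upper bound, apply $e^{-ds}\le(2es)^{-d/2}$ with $s=\langle x|\beta-A|x\rangle$. A Gaussian integral in polar coordinates gives $\int d\omega\,s^{-d/2}=\det(\beta-A)^{-1/2}$. Therefore $I(A)\le e^{d\Phi(\beta)}\det(1-A/\beta)^{-1/2}$. Equation (S2) follows from $\Phi(\beta)\le\Phi(\lambda)+1/d$ and $1-\lambda/\beta\ge1/(\beta d)$.

Now let $A_{\mathbf h}=\sum_jh_j\kappa_j^2|\phi_j\rangle\langle\phi_j|$, and let $A_+$ be its all-plus value. Then

$$C_d\tilde p(\Psi)=\frac{\sum_{\mathbf h}e^{\mathbf b\cdot\mathbf h}I(A_{\mathbf h}+|\Psi\rangle\langle\Psi|)}{\sum_{\mathbf h}e^{\mathbf b\cdot\mathbf h}I(A_{\mathbf h})}.$$

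Since $A_{\mathbf h}\le A_+$, each sum is between $1$ and $2^Pe^{2\|\mathbf b\|_1}$ times its all-plus term. The operators $A_+$ and $A_++|\Psi\rangle\langle\Psi|$ have the same nonzero spectra as the two matrices in Eq. (3). Both have $\beta\le\|\boldsymbol\kappa\|_2^2+2$. With $R=\log[(\|\boldsymbol\kappa\|_2^2+2)d]\ge\log6$, the error in $\log(C_d\tilde p)$ is at most

$$\log d+1+\tfrac{P+1}2R+P\log2+2\|\mathbf b\|_1\le(P+3)R+2\|\mathbf b\|_1 .$$

This proves Eq. (5).

Finally, $\log Z$ is 1-Lipschitz in each field and coupling, $\Phi$ is 1-Lipschitz, and $\lambda_{\max}$ is 1-Lipschitz in operator norm. These facts give $\Lambda=O(P^2\kappa_0^2)$.

### II. Matrix elements from single-site measurements

Let $\phi=\bigotimes_i\phi_i$ and $\chi=\bigotimes_i\chi_i$. Choose local unitaries with $V_i\phi_i=\chi_i$, and set

$$U_i^+=V_i,\qquad U_i^-=V_i\,(2|\phi_i\rangle\langle\phi_i|-1).$$

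Both are unitary, and their average is $|\chi_i\rangle\langle\phi_i|$. At each site, choose one of them independently and uniformly, and measure in its eigenbasis. The product $Y$ of the observed eigenvalues satisfies

$$|Y|=1,\qquad \mathbb E\,Y=\mathrm{tr}\Big[\rho_n\bigotimes_i|\chi_i\rangle\langle\phi_i|\Big]=\langle\phi|\rho_n|\chi\rangle. \tag{S3}$$

By Hoeffding's inequality, $O(\xi^{-2}\log\delta^{-1})$ copies give accuracy $\xi$ with probability at least $1-\delta$.

### III. Unlimited queries from polynomially many copies

We prove that, with probability at least $1-\delta$, all queries (10) are answered within $\zeta<1$. The total number of copies is given by Eq. (11), and each query takes polynomial time. Set

$$\gamma=\zeta/(7L^2),\qquad N_*=\lceil4L/\gamma^2\rceil,\qquad t=(q+1)N_*,\qquad \xi=\gamma^2/(4t).$$

Distances at length $n$ refer to the seminorm $\|v\|_n=\|\rho_n^{1/2}v\|$, and projections are taken after applying $\rho_n^{1/2}$. For a local unit vector $e$, the inequality $|e\rangle\langle e|\le1$ gives

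$$\|v\otimes e\|_n\le\|v\|_{n-1}. \tag{S4}$$

*The table.* We keep a list of $L$-site product states $s^1,\dots,s^N$, initially one arbitrary state, and abort if $N$ would exceed $N_*$. Their prefixes define convex sets

$$\mathcal E_n=\Big\{\sum_k\alpha_ks^k_{\le n}:\ \|\alpha\|_2\le1\Big\}.$$

Let $H_n$ be the matrix of $\rho_n$ between the at most $t$ vectors $s^k_{\le n}$ and $s^k_{\le n-1}\otimes|a\rangle$, $a=1,\dots,q$. Each entry is estimated once by Sec. II, from fresh copies, with accuracy $\xi$ and conditional failure probability $\delta/(Lt^2)$.

At most $Lt^2$ entries are ever measured. This costs $\widetilde O(Lt^2\xi^{-2})$ copies, which is Eq. (11). All entries are accurate with probability at least $1-\delta$, and the rest of the argument is deterministic on that event. Taking the Hermitian part of the estimate and adding $t\xi$ times the identity gives

$$H_n\le\hat H_n\le H_n+\gamma^2/2. \tag{S5}$$

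*Expansion of a prefix $\phi$.* Start from $v_0=1\in\mathcal E_0$. Given $v_{n-1}\in\mathcal E_{n-1}$, put $y_n=v_{n-1}\otimes\phi_n$. Choose $v_n\in\mathcal E_n$ to minimize the squared distance to $y_n$ as computed from $\hat H_n$, and call the minimum $r_n^2$. This is a convex quadratic problem on a ball. The coefficient vector of $y_n-v$ has squared norm at most $2$ for $v\in\mathcal E_n$. Equation (S5) therefore gives

$$\|y_n-v_n\|_n^2\le r_n^2\le\mathrm{dist}(y_n,\mathcal E_n)^2+\gamma^2. \tag{S6}$$

We accept the expansion if every $r_n\le2L\gamma$. Otherwise we pad $\phi$ to length $L$, append it to the list, and update the table. Its expansion is then exact.

*Accepted expansions are accurate.* Let $e_n=\|\phi_{\le n}-v_n\|_n$. Equations (S4) and (S6) give $e_n\le e_{n-1}+r_n$, so acceptance implies $e_n\le2L^2\gamma<1$. To answer a query, expand both prefixes and contract their coefficients with $\hat H_n$. Since prefixes have seminorm at most $1$, the error is at most $3(2L^2\gamma)+\gamma^2/2\le\zeta$.

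*A rejected state has a distant prefix.* Suppose that $\mathrm{dist}(\phi_{\le n},\mathcal E_n)\le\gamma$ for every $n$. Let $\Pi$ be the nearest-point projection onto $\mathcal E_n$. Convexity and Eq. (S6) give

$$\|v_n-\Pi y_n\|_n^2\le\|y_n-v_n\|_n^2-\|y_n-\Pi y_n\|_n^2\le\gamma^2 .$$

Since $\Pi$ is nonexpansive,

$$e_n\le\|\phi_{\le n}-\Pi\phi_{\le n}\|_n+\|\Pi\phi_{\le n}-\Pi y_n\|_n+\gamma\le e_{n-1}+2\gamma .$$

Thus $e_n\le2n\gamma$. Equation (S6) then gives $r_n\le e_{n-1}+2\gamma\le2L\gamma$, and the expansion is accepted. Every appended state therefore has, for some $n$, a prefix farther than $\gamma$ from the current $\mathcal E_n$.

*There are few distant prefixes.* Fix $n$, and suppose this happens $k$ times at length $n$. Let $x_1,\dots,x_k$ be those prefixes multiplied by $\rho_n^{1/2}$, in order of arrival. Let $X_j$ have columns $x_1,\dots,x_j$. Then

$$x_j^\dagger(\gamma^2+X_{j-1}X_{j-1}^\dagger)^{-1}x_j=\min_\alpha\big[\|\alpha\|^2+\gamma^{-2}\|x_j-X_{j-1}\alpha\|^2\big]\ge1 .$$

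Indeed, either $\|\alpha\|>1$ or the second term exceeds $1$. By the matrix determinant lemma, $\det(1+\gamma^{-2}X_kX_k^\dagger)\ge2^k$.

In an eigenbasis of $\rho_n$, with eigenvalues $p_i$, the diagonal entries of $X_kX_k^\dagger$ are $p_im_i$, where $m_i\ge0$ and $\sum_im_i=k$. Hadamard's inequality, $\log(1+x)\le\sqrt x$, and Cauchy–Schwarz give

$$k\log2\le\sum_i\log(1+p_im_i/\gamma^2)\le\gamma^{-1}\sum_i\sqrt{p_im_i}\le\sqrt k/\gamma. \tag{S7}$$

Hence $N\le1+L/(\gamma\log2)^2\le N_*$, and the procedure never aborts.

### IV. Global search for one product state

Let $\sigma\ge0$ with $\mathrm{tr}\,\sigma\le1$, and let $0<\eta<1$. Set

$$\Delta=10^{-5}\eta^2,\qquad \nu^2=\Delta^2/\eta,\qquad \zeta=\nu^2/(12qL).$$

From queries to $\sigma$ of accuracy $\zeta$, we find a product state $\pi$ with

$$\langle\pi|\sigma|\pi\rangle\ge\max_{\phi\ \rm product}\langle\phi|\sigma|\phi\rangle-\eta \tag{S8}$$

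in time $\mathrm{poly}(qL)\,e^{O(\eta^{-3}\log(2/\eta))}$.

For a prefix $u$ of length $n$, define its weight $W(u)=\langle u|\sigma_n|u\rangle$. Its value $V(u)$ is the largest weight of a full product state extending $u$. We may assume that the empty prefix has value at least $\eta$, since otherwise Eq. (S8) is trivial.

*Spectral nets.* Suppose $\Gamma\ge0$ has trace at most $1$, and a Hermitian estimate of it has operator-norm error at most $\nu^2/12$. Put $\mu(\Gamma)=\mathrm{tr}\,\Gamma-\lambda_{\max}(\Gamma)$. Let $\mathcal V$ be spanned by the eigenvectors of the estimate with eigenvalues above $\nu^2/6$.

Weyl's inequality gives $\dim\mathcal V\le1+12\mu(\Gamma)/\nu^2$. The compression of $\Gamma$ to $\mathcal V^\perp$ is at most $\nu^2/4$. Thus every $x$ with $|x\rangle\langle x|\le\Gamma$ lies within $\nu/2$ of the unit ball of $\mathcal V$. A grid of covering radius $\nu/2$ for that ball gives a set $\mathcal N(\Gamma)$ approximating every such $x$ within $\nu$, with

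$$|\mathcal N(\Gamma)|\le\nu^{-O(1+\mu(\Gamma)/\nu^2)}. \tag{S9}$$

*The search tree.* Nodes are prefixes, and the root is empty. To find the children of a node $u$ of length $n<L$, we maintain a block $I=\{n+1,\dots,m\}$ and a product state $\chi$ on it with

$$W(u)-W(u\otimes\chi)\le2\Delta. \tag{S10}$$

Initially $I$ is empty. One round has three steps.

1. Let $\tau=\langle u|\sigma_m|u\rangle$, an operator on $I$. Let $Q$ project onto the span of the product states that differ from $\chi$ on at most one site. For each $x'\in\mathcal N(Q\tau Q)$, form the local vectors $y_i=\langle\chi_{\ne i}|x'\rangle$ and the state $\phi'=\bigotimes_{i\in I}y_i/\|y_i\|$. If $I$ is empty, so is $\phi'$.

2. For each $\phi'$, let $\Gamma'=\langle u\otimes\phi'|\sigma_{m+1}|u\otimes\phi'\rangle$. For each $y'\in\mathcal N(\Gamma')$, form the candidate $u\otimes\phi'\otimes y'/\|y'\|$.

3. If $m+1<L$ and some candidate has an estimated weight drop from $u$ of at most $3\Delta/2$, add site $m+1$ to $I$, take the new $\chi$ from that candidate, and repeat. Otherwise the candidates are the children of $u$.

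A zero vector is normalized to an arbitrary unit vector. The matrices $Q\tau Q$ and $\Gamma'$ have size at most $qL$, and their entries in an orthonormal product basis are queries. They are thus known to the required accuracy.

Weight drops are known within $2\zeta\le\Delta/2$. Step 3 therefore preserves Eq. (S10), and every child of length less than $L$ loses weight at least $\Delta$. The depth of the tree is at most $1+1/\Delta\le2/\Delta$. We output the leaf of largest estimated weight.

*Some child is nearly as good as its parent.* We show that if $V=V(u)\ge\eta/2$, then every round contains a candidate of value at least $V-4161\nu^2$.

Let $\Xi$ purify $\sigma$. Choose an optimal completion $\phi^*$ of $u$ and a unit vector $\omega$ of the purifying system with $\langle u\otimes\phi^*\otimes\omega|\Xi\rangle=\sqrt V$. Define the vector on $I$

$$x=\langle u\otimes\phi^*_{>m}\otimes\omega|\Xi\rangle .$$

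Then $|x\rangle\langle x|\le\tau$, so Eq. (S10) gives $\|x\|^2-|\langle\chi|x\rangle|^2\le2\Delta$. The state $\phi=\phi^*_I$ maximizes $|\langle\phi|x\rangle|$ among product states. Therefore

$$x=\sqrt V\,\phi+r,\qquad \|r\|^2\le2\Delta .$$

Call a site *excited* if its state is orthogonal to $\phi_i$. The vector $r$ is orthogonal to $\phi$. It also has no component with exactly one excited site, since otherwise changing that site would increase the overlap. Hence $r$ lies in the sector with at least two excitations.

Both $\chi$ and $\phi$ make an angle with $x$ whose squared sine is at most $2\Delta/V\le4\Delta/\eta$. The triangle inequality gives $1-|\langle\chi|\phi\rangle|^2\le16\Delta/\eta$. With $\cos\theta_i=|\langle\chi_i|\phi_i\rangle|$,

$$S:=\sum_i\sin^2\theta_i\le-\log|\langle\chi|\phi\rangle|^2\le32\Delta/\eta\le1 .$$

Choose $x'\in\mathcal N(Q\tau Q)$ within $\nu$ of $Qx$. We now bound the transverse parts of its vectors $y_i$. For $a_i\perp\phi_i$ with $\sum_i\|a_i\|^2=1$, put $z=\sum_ia_i\otimes\chi_{\ne i}$. This vector lies in the range of $Q$ and is orthogonal to $\phi$. Its norm obeys

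$$\|z\|^2\le1+\Big(\sum_i\|a_i\|\sin\theta_i\Big)^2\le1+S .$$

Its one-excitation part has squared norm $\sum_i\|a_i\|^2\prod_{j\ne i}\cos^2\theta_j\ge1-S$. Its part with at least two excitations thus has squared norm at most $2S$. Consequently,

$$\Big|\sum_i\langle a_i|y_i\rangle\Big|=|\langle z|x'\rangle|\le\sqrt2\,\nu+|\langle z|r\rangle|\le\sqrt2\,\nu+2\sqrt{S\Delta}.$$

Maximizing over the $a_i$ yields

$$F:=\sum_i\big\|(1-|\phi_i\rangle\langle\phi_i|)\,y_i\big\|^2\le4\nu^2+8S\Delta\le260\nu^2. \tag{S11}$$

Moreover, $\|y_i\|\ge|\langle\chi|x'\rangle|\ge\sqrt{V-2\Delta}-\nu\ge\sqrt V/2$. Hence

$$S':=\sum_i\big(1-|\langle\phi_i'|\phi_i\rangle|^2\big)\le4F/V .$$

We have $|\langle\phi'|\phi\rangle|\ge1-S'$. By a union bound over pairs of sites, the part of $\phi'$ with at least two excitations has norm at most $S'$. Since $\|r\|\le\sqrt V$, it follows that $|\langle\phi'|x\rangle|\ge\sqrt V(1-2S')$. Thus

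$$|\langle\phi'|x\rangle|^2\ge V(1-4S')\ge V-4160\nu^2. \tag{S12}$$

This bound is trivial for an empty block.

For step 2, consider the local vector $y=\langle u\otimes\phi'\otimes\phi^*_{>m+1}\otimes\omega|\Xi\rangle$. It satisfies $|y\rangle\langle y|\le\Gamma'$ and $\|y\|\ge|\langle\phi'|x\rangle|$. A net point $y'$ within $\nu$ of $y$ spans a line within $\nu$ of $y$. The corresponding candidate therefore has value at least $\|y\|^2-\nu^2\ge V-4161\nu^2$, as claimed.

Following such children from the root loses at most $(2/\Delta)\,4161\nu^2<\eta/10$ in total. The condition $V\ge\eta/2$ thus persists along this path. Selecting the leaf costs at most a further $2\zeta$, which proves Eq. (S8).

*Size of the tree.* Each generation makes two choices. The first is from a net with $\mu(Q\tau Q)\le2\Delta$, by Eq. (S10). The second is from a net with $\mu(\Gamma')\le W(u)-W(\text{child})$. Along any path there are at most $4/\Delta$ choices, and their values of $\mu$ sum to at most $5$.

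By Eq. (S9), a uniformly random descent reaches each leaf with probability at least $\nu^{O(\nu^{-2})}$. There are therefore at most $\nu^{-O(\nu^{-2})}$ leaves and nodes. Each node needs at most $L$ rounds with $\nu^{-O(\nu^{-2})}$ candidates each. Since $\nu^2=\Theta(\eta^3)$, the time bound follows. Together with Sec. III, this proves the last row of the table.

### V. Reduction of the data to landmarks

Let $\bar\rho=M^{-1}\sum_\ell|\Psi_\ell\rangle\langle\Psi_\ell|$. A copy of $\bar\rho$ is a copy of a uniformly random datum. We run one instance of Sec. III for $\bar\rho$, with failure probability $\delta/2$.

*Choice of landmarks.* Put $R_0=1$. Given $R_k$, apply Sec. IV to $\sigma=R_k\bar\rho R_k^\dagger$, and estimate the weight of its output $\pi$ within $\eta/2$. If the estimate is at most $3\eta/2$, stop with $K=k$. Otherwise set $\pi_{k+1}=\pi$ and $R_{k+1}=(1-|\pi\rangle\langle\pi|)R_k$.

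Each update lowers $\mathrm{tr}\,\sigma$ by $\langle\pi|\sigma|\pi\rangle>\eta$, so $K\le1/\eta$. At termination, Eq. (S8) gives

$$\frac1M\sum_\ell|\langle\phi|R_K|\Psi_\ell\rangle|^2\le3\eta\quad\text{for every product state }\phi. \tag{S13}$$

For a unit vector $\Psi$, we have $R_K\Psi=\Psi-\sum_a\beta_a\pi_a$ with $\beta_a=\langle\pi_a|R_{a-1}|\Psi\rangle$. Equation (S13) is thus the precise form of Eq. (12). Pythagoras' theorem gives $\|\beta\|\le1$.

Let $g_a=\langle\pi_a|\Psi\rangle$, and let $T$ be the strictly lower triangular part of the landmark Gram matrix. The recursion reads $(1+T)\beta=g$. Since $(1+T)+(1+T)^\dagger$ is the identity plus that Gram matrix, $B=(1+T)^{-1}$ satisfies $\|B\|\le2$. Therefore

$$R_K=1-\sum_{a,b}B_{ab}|\pi_a\rangle\langle\pi_b|,\qquad |B_{ab}|\le2, \tag{S14}$$

and the same holds at every earlier stage.

*Queries to the residual.* A query to $\sigma$ equals $\mathrm{tr}[\bar\rho R_k^\dagger XR_k]$ with $X=|\chi\rangle\langle\phi|\otimes1$. Both $X$ and $X^\dagger$ map product states to multiples of product states, with factors of modulus at most $1$. By Eq. (S14), the query is a known combination of polynomially many queries to $\bar\rho$. The absolute coefficients sum to at most $(1+2k^2)^2$. Accuracy $1/\mathrm{poly}(qL/\eta)$ in Sec. III therefore suffices for the whole construction.

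*Coefficients of each datum.* Suppose $K\ge1$. For each $\ell$, use Sec. II to estimate the entries $\langle\pi_a|\Psi_\ell\rangle\langle\Psi_\ell|\pi_b\rangle$ of $gg^\dagger$ within $\xi=\eta/(12K^2)$. For total failure probability $\delta/2$, this takes $\mathrm{poly}(1/\eta)\log(M/\delta)$ copies per datum.

Let $\hat g\hat g^\dagger$ be the positive semidefinite matrix of rank at most one nearest to the estimate in Frobenius norm. Then $\|\hat g\hat g^\dagger-gg^\dagger\|_F\le2K\xi$. With $s=\|g\|^2+\|\hat g\|^2$ and $o=|g^\dagger\hat g|$,

$$\min_\theta\|\hat g-e^{i\theta}g\|^4=(s-2o)^2\le s^2-4o^2\le2\|\hat g\hat g^\dagger-gg^\dagger\|_F^2\le(3K\xi)^2 .$$

Hence $\hat\beta^{(\ell)}=B\hat g$ satisfies, for some phase $\theta_\ell$,

$$\|\hat\beta^{(\ell)}-e^{i\theta_\ell}\beta^{(\ell)}\|\le\sqrt{\eta/K}. \tag{S15}$$

If a reference state $r_\ell$ is given, append $g_0=\langle r_\ell|\Psi_\ell\rangle\ge\gamma_0$ to $g$, and rotate $\hat g$ so that $\hat g_0\ge0$. The resulting error $\|\hat g-g\|$ is at most $1+2\sqrt{K+1}/\gamma_0$ times the error minimized over phases. A polynomially smaller $\xi$ then gives Eq. (S15) with $\theta_\ell=0$.

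### VI. Enumeration of templates

Let $m=P+K$ and $0<\vartheta<1/2$. In time $\mathrm{poly}(qL)(m/\vartheta)^{O(Pm)}$, we construct a list of $P$-tuples of product states with the following property. For every target tuple, some listed tuple reproduces all the overlaps $\langle\phi_i|\phi_j\rangle$ and $\langle\phi_i|\pi_a\rangle$ within $5\vartheta$.

*Local phases.* Fix a target tuple. Form a graph on its templates and the landmarks, joining two states when their overlap has modulus at least $\vartheta$. In each connected component choose a root, taking a landmark if there is one. Rephase every local factor so that its overlap with the root's factor is nonnegative.

The rephasing of the landmarks depends only on which landmark is the root of each. The algorithm tries all of these at most $K^K$ assignments. We analyze the correct one.

For two product states, let $\theta_n\in[0,\pi/2]$ be the angle between their factors at site $n$. The quantity $(\sum_n\theta_n^2)^{1/2}$ obeys the triangle inequality. Since $\cos\theta\le e^{-\theta^2/2}$, it is at most $\sqrt{2\log(1/\vartheta)}$ on an edge. Each state is thus within $m\sqrt{2\log(1/\vartheta)}$ of its root.

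If two rephased factors make angles $\theta,\theta'$ with their root, their overlap $z$ satisfies $|1-z|\le1-\cos(\theta+\theta')\le\theta^2+\theta'^2$. The local overlaps $z_n$ of any edge therefore obey

$$\sum_n|1-z_n|\le\Sigma_0:=4m^2\log(1/\vartheta). \tag{S16}$$

*Construction.* Let $h=\lceil\log_2L\rceil+1$ and $\tau=\vartheta/[4h(\Sigma_0+1)]$. Divide the real line into bins with endpoints $0$ and $\pm(\tau/L)(1+\tau)^k$, $k\ge0$. Numbers $a,a'$ in one bin satisfy

$$|a-a'|\le\tau\,[\min(|a|,|a'|)+1/L]. \tag{S17}$$

Consider a tuple on an interval of sites. Its *label* records the bins of $1-|z|$, $\mathrm{Re}(1-z)$, and $\mathrm{Im}\,z$ for each of its at most $Pm$ overlaps $z$ on that interval. There are $(mh/\vartheta)^{O(Pm)}$ labels.

At each single site we compute one tuple for every attainable label. A unitary fixing the landmark factors moves any local tuple into a fixed subspace of dimension at most $m$. Normalization and labels are then determined by the signs of $\mathrm{poly}(mh/\vartheta)$ polynomials of degree at most four in at most $2Pm$ real variables. For $s$ polynomials of degree at most $k$ in $v$ variables, a point realizing each attainable sign pattern can be computed in $s^{v+1}k^{O(v)}$ arithmetic operations [23]. This step therefore costs $\mathrm{poly}(q)(mh/\vartheta)^{O(Pm)}$ per site.

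We next merge adjacent intervals in pairs, leaving one unpaired if necessary. At each merge we form all tensor products of retained tuples and keep one per label. After $h$ levels, counting the single sites, only the full chain remains. The total time is $\mathrm{poly}(qL)(mh/\vartheta)^{O(Pm)}$. The inequality $h^k\le k!\,e^h$, with $e^h=\mathrm{poly}(L)$, gives the stated bound.

*Error.* Follow the rephased target through the levels, replacing its current piece on each interval by the retained tuple with the same label. At one level, a given overlap changes from $\prod_tz_t$ to $\prod_tz'_t$, where $t$ runs over at most $L$ intervals.

Put $p_t=\max(|z_t|,|z_t'|)$. Telescoping and Eq. (S17) give

$$\Big|\prod_t|z_t|-\prod_t|z'_t|\Big|\le\tau\sum_t(1-p_t)\prod_{s\ne t}p_s+\tau\le2\tau .$$

The last step holds because the sum is the probability of exactly one failure among independent trials. An overlap that is not an edge starts with modulus below $\vartheta$ and ends with modulus below $\vartheta+2\tau h\le2\vartheta$. Its error is at most $3\vartheta$.

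For an edge, let $\Sigma=\sum_t|1-z_t|$. Merging does not increase $\Sigma$. Equation (S17) gives $\sum_t|z_t-z'_t|\le2\tau(\Sigma+1)$. One level therefore changes the overlap by at most $2\tau(\Sigma+1)$ and multiplies $\Sigma+1$ by at most $1+2\tau$. By Eq. (S16), the total error is at most

$$[(1+2\tau)^h-1](\Sigma_0+1)\le4\tau h(\Sigma_0+1)=\vartheta .$$

The rephasing changed each state only by a global phase. The phases of the landmarks do not affect these errors. To restore those of the templates, we multiply each listed template by every phase in a grid of spacing at most $\vartheta$, or by both signs in the real case. This adds at most $2\vartheta$ to the error and a factor $\vartheta^{-O(P)}$ to the list size.

### VII. Proof of the training guarantee

For any product templates, define $\hat c_j^{(\ell)}$ as the nearest point of the unit disk to $\sum_a\hat\beta_a^{(\ell)}\langle\phi_j|\pi_a\rangle$. Let $\hat{\mathcal L}$ be Eq. (6) with $\hat{\mathbf c}^{(\ell)}$ in place of $\mathbf c^{(\ell)}$. It is computable without further measurements.

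Equations (S13) and (S15), with Cauchy–Schwarz, give

$$\frac1M\sum_\ell\max_j\big|\hat c_j^{(\ell)}-e^{i\theta_\ell}c_j^{(\ell)}\big|\le\sqrt{3P\eta}+\sqrt\eta\le3\sqrt{P\eta}=\frac{\epsilon}{4\Lambda}.$$

The phases $\theta_\ell$ either leave $f$ unchanged or vanish because reference states are given. Hence

$$|\hat{\mathcal L}-\mathcal L|\le\epsilon/4 \tag{S18}$$

for all product templates and all $\mathbf w$ simultaneously.

Since $\|\hat\beta^{(\ell)}\|\le2$, the function $\hat{\mathcal L}$ is $\Lambda(1+2\sqrt K)$-Lipschitz in the overlaps of Sec. VI. Take

$$\vartheta=\frac{\epsilon}{20\Lambda(1+2\sqrt K)} .$$

Minimize $\hat{\mathcal L}$ over the list of Sec. VI and over a grid for $\mathbf w$ of spacing $\epsilon/(4\Lambda)$. The result is within $\epsilon/2$ of $\min\hat{\mathcal L}$. Two applications of Eq. (S18) prove Eq. (7).

Copies are used only for the table of $\bar\rho$ and for the coefficients in Sec. V. This gives Eq. (8), with total failure probability at most $\delta$.

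The search of Sec. IV is run at most $1+1/\eta$ times. Since $P,K\le1/\eta$, the final enumeration takes time $M\,\mathrm{poly}(qL)\,e^{O(\eta^{-2}\log\eta^{-1})}$. Adding these costs gives Eq. (9). ∎

---

### References

[1] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[2] G. E. Hinton, Neural Comput. **14**, 1771 (2002).

[3] G. Carleo and M. Troyer, Science **355**, 602 (2017).

[4] G. Torlai *et al.*, Nat. Phys. **14**, 447 (2018).

[5] Z.-H. Zhang, Y.-C. Yu, X. Cai, and H.-Q. Lin, *A Restricted Boltzmann Machine with Quantum-State Visible Units*, arXiv:2609.19619.

[6] J. R. McClean, S. Boixo, V. N. Smelyanskiy, R. Babbush, and H. Neven, Nat. Commun. **9**, 4812 (2018).

[7] A. Bakshi, J. Bostanci, W. Kretschmer, Z. Landau, J. Li, A. Liu, R. O'Donnell, and E. Tang, *Learning the closest product state*, arXiv:2411.04283.

[8] M. Bernasconi and G. Malavolta, *Polynomial-Time Algorithms for Nuclear Tensor Norms and Multipartite Quantum Separability*, arXiv:2610.03637.

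[9] C. Cedillo Vayson de Pradenne and J. Cotler, *Proper Agnostic Learning of Matrix Product States and Tree Tensor Networks*, arXiv:2609.30148.

[10] Z. Bao, J. Helsen, and T. Nguyen, *Fully tolerant product state testing and closest product state learning*, arXiv:2610.01979.

[11] S. Lee, L. Jiang, and K. Sharma, *Learning sparse quantum states from single-qubit measurements*, arXiv:2609.35648.

[12] A. Guionnet and M. Maïda, J. Funct. Anal. **222**, 435 (2005).

[13] O. Gühne, C.-Y. Lu, W.-B. Gao, and J.-W. Pan, Phys. Rev. A **76**, 030305 (2007).

[14] D. Angluin, Inf. Comput. **75**, 87 (1987).

[15] S. M. Kakade, A. Krishnamurthy, G. Mahajan, and C. Zhang, *Learning Hidden Markov Models Using Conditional Samples*, arXiv:2302.14753.

[16] A. Liu and A. Moitra, *Model Stealing for Any Low-Rank Language Model*, arXiv:2411.07536.

[17] V. Dani, T. P. Hayes, and S. M. Kakade, *Stochastic linear optimization under bandit feedback*, in Proc. COLT (2008).

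[18] L. De Lathauwer, B. De Moor, and J. Vandewalle, SIAM J. Matrix Anal. Appl. **21**, 1324 (2000).

[19] S. G. Mallat and Z. Zhang, IEEE Trans. Signal Process. **41**, 3397 (1993).

[20] S. Arunachalam and A. Dutt, *Tomography of quantum states with bounded extent*, arXiv:2606.07425.

[21] O. H. Ibarra and C. E. Kim, J. ACM **22**, 463 (1975).

[22] A. Arrasmith, M. Cerezo, P. Czarnik, L. Cincio, and P. J. Coles, Quantum **5**, 558 (2021).

[23] S. Basu, R. Pollack, and M.-F. Roy, J. ACM **43**, 1002 (1996).
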